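\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\RT}{\textup{\textbf{RT}}}
\newcommand{\f}{\textup{\textbf{f}}}

\begin{document}

\title[A short proof of the Bennett--Dudek bounds]{A short proof of the Bennett--Dudek bounds on Ramsey-Tur\'an numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ramsey-Tur\'an number $\RT_s(n,K_t,f)$ is the largest size of a $K_t$-free graph on $n$ vertices in which every set of at least $f$ vertices spans a $K_s$. Bennett and Dudek proved that $\RT_s(n,K_{s+r},n^\delta)=\Omega(n^{2-(1-\delta)/r-\varepsilon})$ for fixed $r\ge1$, $\varepsilon>0$ and $1/2<\delta<1$, provided that $s$ is large. We give a short, self-contained proof. One construction covers the whole range of $\delta$, and its analysis needs only a union bound and linearity of expectation. It also gives an explicit exponent for all $s\ge2$ and $1\le r\le s$. We include proofs of their upper bound and of their lower bound for $f=C\sqrt n$. Finally, a variant of the construction shows that $\RT_s(n,K_{s+1},n^\delta)=\Theta(n^{1+\delta})$, as they conjectured.
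\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a graph $G$, let $\alpha_s(G)$ be the largest size of a vertex set that spans no $K_s$. This is the \emph{$s$-independence number} of $G$. The \emph{Ramsey-Tur\'an number} $\RT_s(n,K_t,f)$ is the largest number of edges among the $K_t$-free graphs $G$ of order $n$ with $\alpha_s(G)<f$, and it is taken to be $0$ when no graph qualifies.

Whether some graph qualifies is decided by the \emph{Erd\H{o}s-Rogers number} $\f_{s,t}(n)$, the least value of $\alpha_s$ on $K_t$-free graphs of order $n$ \cite{ER}. Following work of Dudek and R\"odl~\cite{DR}, Wolfovitz~\cite{Wo}, Dudek, Retter and R\"odl~\cite{DRR} and others, Morris, Sahasrabudhe and Verstra\"ete~\cite{MSV} showed that
\[
\f_{s,s+1}(n)=\Theta\big(\sqrt{n\log n}\big)
\]
for every $s\ge2$. Thus $\RT_s(n,K_{s+1},n^\delta)$ is of interest only for $\delta>1/2$. It was also shown in~\cite{DRR} that $\f_{s,s+2}(n)=O(\sqrt n)$ for $s\ge4$; see~\cite{JS} for a stronger bound.

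Classical Ramsey-Tur\'an theory concerns $f=o(n)$; see Erd\H{o}s and S\'os~\cite{ES} and Erd\H{o}s, Hajnal, Simonovits, S\'os and Szemer\'edi~\cite{EHSSS}. For smaller $f$, Sudakov~\cite{Su} bounded $\RT_2(n,K_4,n^\delta)$ from both sides, and phase transitions were studied in~\cite{BHS,BCMM}. The main result of Bennett and Dudek~\cite[Theorems 3.3, 4.3 and 5.3]{BD} states that if $r\ge1$, $\varepsilon>0$ and $1/2<\delta<1$ are fixed and $s$ is large enough, then
\begin{equation}\label{eq:BD}
\Omega\big(n^{2-(1-\delta)/r-\varepsilon}\big)=\RT_s(n,K_{s+r},n^\delta)<
\begin{cases}
n^{2-\frac{(1-\delta)^2}{r-\delta}} & \text{if } \frac{r-\delta}{1-\delta}\in\Z,\\[2pt]
n^{2-\frac{(1-\delta)^2}{r+1-2\delta}} & \text{otherwise.}
\end{cases}
\end{equation}
For $r\ge2$ and large $s$ they also reach the endpoint $\delta=1/2$: for some $C=C(s)$,
\begin{equation}\label{eq:BDend}
\RT_s(n,K_{s+r},C\sqrt n)=\Omega\big(n^{2-1/(2r)-\varepsilon}\big).
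\end{equation}

In this paper we give short proofs of these bounds. For $s\ge2$ and $1\le r\le s$ put
\begin{equation}\label{eq:gamma}
\gamma=\frac{s+r-2}{sr-1}=\frac1r+\frac{(r-1)^2}{r(sr-1)}<\frac1r+\frac1s.
\end{equation}
We show (Theorem~\ref{thm:lower}) that for every $1/2<\delta<1$,
\[
\RT_s(n,K_{s+r},n^\delta)=\Omega\big(n^{2-(1-\delta)\gamma}(\log n)^{-\gamma}\big).
\]
By~\eqref{eq:gamma}, this implies the lower bound in~\eqref{eq:BD} as soon as $s\ge\max\{2,r,1/\varepsilon\}$. Theorems~\ref{thm:end} and~\ref{thm:upper} give~\eqref{eq:BDend} and the upper bound in~\eqref{eq:BD}. We also prove (Theorem~\ref{thm:sharp}) the conjecture from~\cite[Section~6]{BD} that
\[
\RT_s(n,K_{s+1},n^\delta)=\Theta(n^{1+\delta})\qquad\text{for all } s\ge2 \text{ and } 1/2<\delta<1.
\]

In~\cite{BD} the same edges must make the graph dense and keep $\alpha_s$ small. This leads to two random sparsifications of the affine plane, one for each of two ranges of~$\delta$, and to a count of the point configurations that can carry a $K_{s+r}$. We separate the two tasks. A \emph{sparse} $K_{s+1}$-free graph keeps $\alpha_s$ small, and a random bipartite graph between its two halves supplies the edges. The maximum degree of the sparse graph is all that is needed to count cliques, and deleting bipartite edges cannot spoil the bound on~$\alpha_s$. No concentration inequality is needed, and none of the results quoted above is used.

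The ingredients have well-known sources. Placing random $s$-partite graphs on the lines of a geometry is due to Dudek and R\"odl~\cite{DR}. Our geometry is the dual of the triangle-free hypergraph of Erd\H{o}s, Frankl and R\"odl~\cite{EFR}, which rests on ideas of Behrend~\cite{Be} and of Ruzsa and Szemer\'edi~\cite{RS}. Mubayi and Verstra\"ete~\cite[Theorem~1 and Appendix]{MV} combined these two tools to bound Erd\H{o}s-Rogers functions. Theirs is the closest earlier argument, and Lemmas~\ref{lem:color}, \ref{lem:H} and~\ref{lem:G} adapt it so as to control the degrees. Joining two Ramsey graphs goes back to~\cite{ES}, and Bennett and Dudek themselves join two Erd\H{o}s-Rogers graphs by a $K_{s,s}$-free bipartite graph when $r=s$ \cite[Theorem~7.4]{BD}. Our point is that only complete bipartite graphs \emph{between cliques} have to be avoided, and a sparse graph has few cliques. The standard deletion argument for the Zarankiewicz problem~\cite{ESp} then applies with the maximum degree in place of~$n$.

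Section~\ref{sec:prelim} contains the coloring lemma. The lower bound in~\eqref{eq:BD} is proved in Section~\ref{sec:lower}, the endpoint bound in Section~\ref{sec:end}, and the upper bound in Section~\ref{sec:upper}. Section~\ref{sec:sharp} proves the conjecture and is not needed for~\eqref{eq:BD} or~\eqref{eq:BDend}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $s\ge2$ is fixed, $n$ is large, logarithms are natural, and $[k]=\{1,\dots,k\}$. Implied constants may depend on $s$, $r$, $\delta$ and $\varepsilon$.

A \emph{$(d,q)$-hypergraph} is a set $V$ of \emph{points} with $d$ partitions of $V$, each into at most $q$ parts, such that two distinct points share a part in at most one partition. The parts of the $i$th partition are the \emph{lines of direction $i$}, and $L_i(v)$ is the one containing $v$. Two points are \emph{collinear} if they lie on a common line.

A \emph{coloring} $\chi$ gives each point $v$ a color $\chi_i(v)\in\Z_s$ for each direction $i\in[d]$. It defines a graph $G_\chi$ on $V$, in which $u$ and $v$ are adjacent if
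\[
L_i(u)=L_i(v)\quad\text{and}\quad\chi_i(u)\ne\chi_i(v)\qquad\text{for some } i\in[d].
\]
A line of direction $i$ induces a complete $s$-partite graph whose (possibly empty) parts are the color classes of $\chi_i$. In particular, no line contains a $K_{s+1}$.

\begin{lemma}\label{lem:color}
Let $\chi$ be a uniformly random coloring of a $(d,q)$-hypergraph with $n$ points. For every positive integer $\alpha$,
\begin{equation}\label{eq:color}
\Pr\big(\alpha_s(G_\chi)\ge\alpha\big)\le s^{dq}\binom n\alpha\Big(1-\frac1s\Big)^{d\alpha}.
\end{equation}
In particular, if $d\ge2s\log n$, then $\alpha_s(G_\chi)\le2sq\log s$ for some $\chi$.
\end{lemma}

\begin{proof}
A set that spans no $K_s$ misses a color on every line. There are at most $s^{dq}$ ways to name one color for each line. A given set of $\alpha$ points misses all the named colors with probability $(1-1/s)^{d\alpha}$, so the union bound gives~\eqref{eq:color}. If $d\ge2s\log n$, the right-hand side is at most
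\[
\exp\Big(dq\log s+\alpha\log n-\frac{d\alpha}{s}\Big)\le\exp\Big(dq\log s-\frac{d\alpha}{2s}\Big),
\]
which is less than $1$ for $\alpha>2sq\log s$.
\end{proof}

\section{Lower bound on $\RT_s(n,K_{s+r},n^\delta)$}\label{sec:lower}

We first describe a hypergraph $\cH$ with short lines and no triangles. Coloring it gives the sparse graph $G_0$, to which we then add the random bipartite graph.

\subsection{The hypergraph $\cH$}

\begin{lemma}\label{lem:H}
For every $0<\theta<1/2$ there is a constant $K$ such that the following holds for large $n$. For all positive integers $d\le(\log n)^2$ and $\ell\le n^\theta$, there is a $(d,Kn/\ell)$-hypergraph $\cH$ with $n$ points such that:
\begin{enumerate}[label=\textup{(H\alph*)}]
\item\label{H:a} every line has at most $\ell$ points;
\item\label{H:b} any three pairwise collinear points lie on one line.
\end{enumerate}
\end{lemma}

\begin{proof}
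Fix an integer $k\ge3$ with $\theta/(k-2)<(1-\theta)/k$, and put
\[
M=\big\lceil(k\ell)^{1/(k-2)}\big\rceil,\qquad N=\big\lceil(n/\ell)^{1/k}\big\rceil.
\]
By the choice of $k$ we have $dM\le N$ for large $n$. The squared lengths of the vectors in $[M]^k$ take at most $kM^2$ values, and $M^k/(kM^2)\ge\ell$. Hence some set $Y\subseteq[M]^k$ of $\ell$ vectors lies on a sphere.

Let $V$ consist of any $n$ elements of $[N]^k\times Y$. The lines of direction $i\in[d]$ are the nonempty fibers of the map
\[
V\to[2N]^k,\qquad(x,y)\mapsto x+iy.
\]
There are at most $(2N)^k\le4^kn/\ell$ of them. The values of $x+iy$ for two different $i$ determine $(x,y)$, so this is a $(d,Kn/\ell)$-hypergraph with $K=4^k$. Distinct points of a line have distinct $y$-coordinates, which gives~\ref{H:a}.

For~\ref{H:b}, let $(x_1,y_1)$, $(x_2,y_2)$, $(x_3,y_3)$ be distinct and pairwise collinear, say
\[
x_1-x_2=h(y_2-y_1),\qquad x_2-x_3=i(y_3-y_2),\qquad x_3-x_1=j(y_1-y_3).
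\]
Adding these equations yields
\[
(h-i)(y_2-y_1)+(i-j)(y_3-y_1)=0.
\]
Since $y_1,y_2,y_3$ are distinct points of a sphere, $y_2-y_1$ and $y_3-y_1$ are linearly independent. Therefore $h=i=j$.
\end{proof}

\subsection{The graph $G_0$}

Let $\chi$ be any coloring of $\cH$. By~\ref{H:a}, the degrees of $G_\chi$ are at most $d\ell$. By~\ref{H:b}, the unique line through two vertices of a clique contains the whole clique. Hence $G_\chi$ is $K_{s+1}$-free.

\begin{lemma}\label{lem:G}
Let $1/2<\delta<1$. For large $n$ there is a $K_{s+1}$-free graph $G_0$ of order $n$ with $\alpha_s(G_0)<n^\delta/2$ and maximum degree $O(n^{1-\delta}\log n)$.
\end{lemma}

\begin{proof}
Fix $\theta$ with $1-\delta<\theta<1/2$, and apply Lemma~\ref{lem:H} with
\[
d=\lceil2s\log n\rceil,\qquad\ell=\big\lceil5Ks(\log s)\,n^{1-\delta}\big\rceil.
\]
Lemma~\ref{lem:color} provides a coloring with $\alpha_s(G_\chi)\le2s(\log s)Kn/\ell<n^\delta/2$. Take $G_0=G_\chi$.
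\end{proof}

\subsection{Deriving the lower bound}

\begin{theorem}\label{thm:lower}
Let $s\ge2$, $1\le r\le s$ and $1/2<\delta<1$, and let $\gamma=\frac{s+r-2}{sr-1}$. Then
\[
\RT_s(n,K_{s+r},n^\delta)=\Omega\big(n^{2-(1-\delta)\gamma}(\log n)^{-\gamma}\big).
\]
\end{theorem}

\begin{proof}
Take $G_0$ from Lemma~\ref{lem:G}, and let $\Delta\ge1$ be its maximum degree. Split its vertices into sets $A$ and $B$ of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Keep the edges inside $A$ and inside $B$. Replace those between $A$ and $B$ by random \emph{cross edges}, each present independently with probability $p=\Delta^{-\gamma}/(2s)$.

A copy of $K_{s+r}$ consists of a clique of size $a$ in $A$ and a clique of size $b$ in $B$, completely joined, where $a+b=s+r$. As $G_0$ is $K_{s+1}$-free, we have $r\le a,b\le s$, and so
\[
ab=sr+(s-a)(a-r)\ge sr.
\]
There are at most $s$ choices for $a$, and then at most $|A|\Delta^{a-1}\cdot|B|\Delta^{b-1}$ choices for the two cliques. Since $\gamma(sr-1)=s+r-2$, the expected number of copies of $K_{s+r}$ is at most
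\[
s|A||B|\Delta^{s+r-2}p^{sr}=\frac{s}{(2s)^{sr-1}}\,p|A||B|\le\frac12\,p|A||B|.
\]
The expected number of cross edges is $p|A||B|$. So, for some outcome, deleting one cross edge from each copy leaves a $K_{s+r}$-free graph $G$ with at least $p|A||B|/2=\Omega(n^2\Delta^{-\gamma})$ edges. The edges inside $A$ and $B$ are untouched, so $\alpha_s(G)\le2\alpha_s(G_0)<n^\delta$. The bound $\Delta=O(n^{1-\delta}\log n)$ finishes the proof.
\end{proof}

\section{Lower bound on $\RT_s(n,K_{s+r},C\sqrt n)$}\label{sec:end}

At the endpoint, Theorem~\ref{thm:lower} already supplies enough edges on $o(n)$ of the vertices. On the remaining vertices we only need a $K_{s+2}$-free graph with $\alpha_s=O(\sqrt n)$. Such graphs were found in~\cite{DRR} for $s\ge4$, and we give a short construction. The last paragraph of the proof below is from~\cite{DRR}. The idea of excluding quadrangles altogether appears in~\cite{MaV,JS}, where the Hermitian unital is used; here a few random slopes suffice.

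\subsection{The graph $G_1$}

\begin{lemma}\label{lem:G1}
For large $n$ there is a $K_{s+2}$-free graph $G_1$ of order $n$ with $\alpha_s(G_1)\le4s(\log s)\sqrt n$.
\end{lemma}

\begin{proof}
By Bertrand's postulate there is an odd prime $q$ with $\sqrt n\le q\le2\sqrt n$. A \emph{quadrangle} is a set of four points of the plane $\F_q^2$ with no three on a line, and its \emph{sides} are the six lines that they span. Put $d=\lceil2s\log n\rceil$. We claim that there are distinct $a_1,\dots,a_d\in\F_q$ such that no quadrangle has all six of its slopes among the $a_i$.

Every quadrangle has a side that is parallel to no other side. Indeed, sides with a common vertex are not parallel, and in odd characteristic neither are the diagonals of a parallelogram. Label the vertices so that this side is $P_3P_4$. If all six slopes are finite, then the slope of $P_3P_4$ is a function $F$ of the other five. To see this, translate and dilate so that $P_1=(0,0)$ and $P_2$ has first coordinate $1$. The five slopes then determine $P_2$, and they determine each of $P_3$ and $P_4$ as the intersection of two nonparallel lines.

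Choose $a_1,\dots,a_d$ independently and uniformly at random. If the claim fails for this choice, then either $a_i=a_j$ for some $i\ne j$, or $a_i=F(a_{j_1},\dots,a_{j_5})$ for some indices with $i\notin\{j_1,\dots,j_5\}$. Each such equation holds with probability at most $1/q$, and $(d^2+d^6)/q<1$. The claim follows.

Any $n$ points of $\F_q^2$, partitioned by the lines of slopes $a_1,\dots,a_d$, form a $(d,q)$-hypergraph. Lemma~\ref{lem:color} gives a graph $G_1=G_\chi$ with $\alpha_s(G_1)\le2sq\log s\le4s(\log s)\sqrt n$.

Suppose that $S$ is a clique of size $s+2$ in $G_1$. By the claim, $S$ contains no quadrangle, so some line $L$ contains three points of $S$. Since $L$ contains at most $s$ points of $S$, there are distinct $u,v\in S\setminus L$. At least two points of $S\cap L$ are off the line $uv$, and they form a quadrangle with $u$ and $v$. This is a contradiction.
\end{proof}

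\subsection{Deriving the lower bound}

\begin{theorem}\label{thm:end}
Let $2\le r\le s$ and $\varepsilon>0$, and let $\gamma=\frac{s+r-2}{sr-1}$ and $C=5s\log s$. Then
\[
\RT_s(n,K_{s+r},C\sqrt n)=\Omega\big(n^{2-\gamma/2-\varepsilon/2}\big).
\]
In particular, \eqref{eq:BDend} holds whenever $s\ge\max\{r,1/\varepsilon\}$.
\end{theorem}

\begin{proof}
Fix $\delta>1/2$ so close to $1/2$ that
\[
\frac{2-(1-\delta)\gamma}{2\delta}>2-\frac\gamma2-\frac\varepsilon2,
\]
and put $m=\lfloor n^{1/(2\delta)}\rfloor=o(n)$. Theorem~\ref{thm:lower} gives a $K_{s+r}$-free graph of order $m$ with $\alpha_s<m^\delta\le\sqrt n$ and $\Omega(n^{2-\gamma/2-\varepsilon/2})$ edges. Take its disjoint union with the graph of order $n-m$ from Lemma~\ref{lem:G1}. The union is $K_{s+r}$-free and has $\alpha_s<(1+4s\log s)\sqrt n\le C\sqrt n$. The last assertion follows from~\eqref{eq:gamma}.
\end{proof}

\section{Upper bound on $\RT_s(n,K_{s+r},n^\delta)$}\label{sec:upper}

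The upper bound uses dependent random choice (see~\cite{FS}). The argument is that of Sudakov~\cite{Su} and of~\cite{BD}, written out directly for cliques.

\begin{theorem}\label{thm:upper}
Let $1\le r\le s$ and $0<\delta<1$, and let $t=\big\lceil\frac{r-\delta}{1-\delta}\big\rceil$. Then
\[
\RT_s(n,K_{s+r},n^\delta)<n^{2-(1-\delta)/t}.
\]
\end{theorem}

\begin{proof}
Let $G$ be a $K_{s+r}$-free graph of order $n$ with $\alpha_s(G)<n^\delta$ and average degree $D$. The common neighborhood of a copy of $K_r$ spans no $K_s$, so it has fewer than $n^\delta$ vertices.

Pick $t$ vertices independently and uniformly at random. Let $U$ be their common neighborhood, and let $X$ count the copies of $K_r$ in $U$. Then
\[
\E|U|=\sum_v\Big(\frac{\deg v}{n}\Big)^t\ge n\Big(\frac Dn\Big)^t,\qquad\E X\le n^r\,n^{-(1-\delta)t}\le n^\delta.
\]
Removing from $U$ one vertex of each copy leaves a set with no $K_r$, and hence with no $K_s$. Thus $|U|-X<n^\delta$ for every outcome. Taking expectations gives $n(D/n)^t<2n^\delta$, so $G$ has $nD/2<n^{2-(1-\delta)/t}$ edges.
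\end{proof}

We have $t=\frac{r-\delta}{1-\delta}$ if this fraction is an integer, and $t<\frac{r+1-2\delta}{1-\delta}$ otherwise. This gives the upper bound in~\eqref{eq:BD}, and completes the proofs of~\eqref{eq:BD} and~\eqref{eq:BDend}.

\section{A sharp bound on $\RT_s(n,K_{s+1},n^\delta)$}\label{sec:sharp}

For $r=1$ we have $\gamma=t=1$, so Theorems~\ref{thm:lower} and~\ref{thm:upper} differ only by a factor of order $\log n$. This factor disappears if the cross edges are chosen with the help of the coloring. In~\cite[Corollary~6.3]{BD} the order of magnitude was found for five values of $\delta$.

\begin{theorem}\label{thm:sharp}
Let $s\ge2$ and $1/2<\delta<1$. Then $\RT_s(n,K_{s+1},n^\delta)=\Theta(n^{1+\delta})$.
\end{theorem}

\begin{proof}
Only the lower bound remains. Let $d$ be the least integer for which
\[
p:=(1-1/s)^d\le n^{\delta-1}/(2e^2).
\]
Then $d=\Theta(\log n)$ and $p=\Theta(n^{\delta-1})$. Fix $\theta$ with $1-\delta<\theta<1/2$, and apply Lemma~\ref{lem:H} with this $d$ and with $\ell=\lceil3Kd(\log s)n^{1-\delta}\rceil$. For $q=Kn/\ell$ and $\alpha=\lceil n^\delta/2\rceil$, the right-hand side of~\eqref{eq:color} is at most
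\[
s^{dq}(enp/\alpha)^\alpha\le e^{n^\delta/3}e^{-\alpha}<1.
\]
So we may fix $\chi$ with $\alpha_s(G_\chi)<n^\delta/2$. The degrees of $G_\chi$ are at most $\Delta=d\ell$, and $\Delta p=O((\log n)^2)$.

Split the vertices into halves $A$ and $B$ as before, keeping only the edges of $G_\chi$ inside each half. For every direction $i$ and every ordered pair $(L,L')$ of lines of that direction, equal or not, choose $h_i(L,L')\in\Z_s$ independently and uniformly at random. Join $u\in A$ to $v\in B$ if
\begin{equation}\label{eq:cross}
\chi_i(u)+\chi_i(v)\ne h_i\big(L_i(u),L_i(v)\big)\qquad\text{for all } i\in[d].
\end{equation}
Each cross edge is present with probability $p$.

A copy of $K_{s+1}$ consists of cliques $S\subseteq A$ and $T\subseteq B$ of sizes $1\le a,b\le s$ with $a+b=s+1$. Suppose that $T=\{v\}$. Then $S$ lies on a line $L$ of some direction $i$ and uses all $s$ colors there. Its vertex of color $h_i(L,L_i(v))-\chi_i(v)$ violates~\eqref{eq:cross}. So $b=1$ is impossible, and by symmetry so is $a=1$.

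Now fix cliques $S$ and $T$ with $a,b\ge2$, so that $ab\ge a+b=s+1$. Each of them lies on a line. In each of the at least $d-2$ other directions, no two points of $S$ share a line, and no two points of $T$ do. In those directions the $ab$ conditions in~\eqref{eq:cross} involve distinct random variables. Hence $S$ and $T$ are completely joined with probability at most
\[
(1-1/s)^{(d-2)ab}\le(4p)^{ab}\le(4p)^{s+1}.
\]
The expected number of copies of $K_{s+1}$ is therefore at most
\[
sn^2\Delta^{s-1}(4p)^{s+1}=O\big(n^2p^2(\log n)^{2s-2}\big)=o(n^2p).
\]
For some outcome, deleting one cross edge from each copy leaves a $K_{s+1}$-free graph with $\Omega(n^2p)=\Omega(n^{1+\delta})$ edges. Its $s$-independence number is at most $2\alpha_s(G_\chi)<n^\delta$.
\end{proof}

\section{Concluding remarks}

Bennett and Dudek~\cite[Section~8]{BD} asked for lower bounds that apply to all $1\le r\le s$ and improve as $\delta$ grows. Theorem~\ref{thm:lower} is such a bound. For $r=s$ it gives the exponent $2-2(1-\delta)/(s+1)$, compared with $2-2/(s+1)$ in~\cite[Section~7]{BD}. We claim no novelty in the case $s=r=2$, which was studied in~\cite{Su}.

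Blowing up a $K_{s+1}$-free graph preserves both $|E|/n^2$ and $\alpha_s/n$. Lower bounds for $r=1$ can therefore also be extracted from the graphs in~\cite{DRR,MSV}, but that route depends on the much longer analyses in those papers.

For $r\ge2$ the exponents in Theorems~\ref{thm:lower} and~\ref{thm:upper} still differ. As $\delta\to1$, the first falls short of $2$ by an amount of order $1-\delta$, and the second by an amount of order $(1-\delta)^2$. It would be interesting to know which order is correct.

\begin{thebibliography}{99}

\bibitem{BCMM} J.~Balogh, C.~Chen, G.~McCourt and C.~Murley, \emph{Ramsey-Tur\'an problems with small independence numbers}, European J. Combin. \textbf{118} (2024), 103872.

\bibitem{BHS} J.~Balogh, P.~Hu and M.~Simonovits, \emph{Phase transitions in Ramsey-Tur\'an theory}, J. Combin. Theory Ser. B \textbf{114} (2015), 148--169.

\bibitem{Be} F.~A.~Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

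\bibitem{BD} P.~Bennett and A.~Dudek, \emph{On the Ramsey-Tur\'an number with small $s$-independence number}, arXiv:1510.03950.

\bibitem{DRR} A.~Dudek, T.~Retter and V.~R\"odl, \emph{On generalized Ramsey numbers of Erd\H{o}s and Rogers}, J. Combin. Theory Ser. B \textbf{109} (2014), 213--227.

\bibitem{DR} A.~Dudek and V.~R\"odl, \emph{On $K_s$-free subgraphs in $K_{s+k}$-free graphs and vertex Folkman numbers}, Combinatorica \textbf{31} (2011), 39--53.

\bibitem{EFR} P.~Erd\H{o}s, P.~Frankl and V.~R\"odl, \emph{The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent}, Graphs Combin. \textbf{2} (1986), 113--121.

\bibitem{EHSSS} P.~Erd\H{o}s, A.~Hajnal, M.~Simonovits, V.~T.~S\'os and E.~Szemer\'edi, \emph{Tur\'an-Ramsey theorems and $K_p$-independence numbers}, Combin. Probab. Comput. \textbf{3} (1994), 297--325.

\bibitem{ER} P.~Erd\H{o}s and C.~A.~Rogers, \emph{The construction of certain graphs}, Canad. J. Math. \textbf{14} (1962), 702--707.

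\bibitem{ES} P.~Erd\H{o}s and V.~T.~S\'os, \emph{Some remarks on Ramsey's and Tur\'an's theorem}, in: Combinatorial Theory and its Applications II, North-Holland, 1970, 395--404.

\bibitem{ESp} P.~Erd\H{o}s and J.~Spencer, \emph{Probabilistic Methods in Combinatorics}, Academic Press, 1974.

\bibitem{FS} J.~Fox and B.~Sudakov, \emph{Dependent random choice}, Random Structures Algorithms \textbf{38} (2011), 68--99.

\bibitem{JS} O.~Janzer and B.~Sudakov, \emph{Improved bounds for the Erd\H{o}s-Rogers $(s,s+2)$-problem}, Random Structures Algorithms \textbf{66} (2025).

\bibitem{MaV} S.~Mattheus and J.~Verstra\"ete, \emph{The asymptotics of $r(4,t)$}, Ann. of Math. \textbf{199} (2024), 919--941.

\bibitem{MSV} R.~Morris, J.~Sahasrabudhe and J.~Verstra\"ete, \emph{On the Erd\H{o}s-Rogers function}, arXiv:2607.16118.

\bibitem{MV} D.~Mubayi and J.~Verstra\"ete, \emph{Erd\H{o}s-Rogers functions for arbitrary pairs of graphs}, Random Structures Algorithms (2026), e70078; arXiv:2407.03121.

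\bibitem{RS} I.~Z.~Ruzsa and E.~Szemer\'edi, \emph{Triple systems with no six points carrying three triangles}, in: Combinatorics (Keszthely, 1976), Vol.~II, North-Holland, 1978, 939--945.

\bibitem{Su} B.~Sudakov, \emph{Large $K_r$-free subgraphs in $K_s$-free graphs and some other Ramsey-type problems}, Random Structures Algorithms \textbf{26} (2005), 253--265.

\bibitem{Wo} G.~Wolfovitz, \emph{$K_4$-free graphs without large induced triangle-free subgraphs}, Combinatorica \textbf{33} (2013), 623--631.

\end{thebibliography}

\end{document}
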